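\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\wphi}{\widehat\phi}
\newcommand{\wlam}{\widehat\lambda}
\newcommand{\wmu}{\widehat\mu}
\newcommand{\ws}{\widehat s}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mad}{\textsc{mad}}

\title{Exact rates of convergence for robust functional principal components based on projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust projection-pursuit estimators of functional principal components are known to be consistent. We study their rate of convergence under elliptical distributions, without moment conditions. When the projection index is the median absolute deviation, we find the exact order of the error of each principal direction, for every summable sequence of eigenvalues $\lambda_j$. The rate is $n^{-1/3}$ if and only if $\sum_j(\lambda_j/j)^{1/3}<\infty$, and in that case we obtain the joint limit distribution. For Brownian motion the rate is $n^{-1/3}\sqrt{\log n}$, and for rougher processes it can be arbitrarily close to $n^{-1/4}$. The upper bound extends to general $M$-scales and, with an approximation term, to the penalized and sieve estimators.
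\end{abstract}

\section{Introduction}

The projection-pursuit approach to robust principal components, due to Li and Chen (1985), looks for the directions in which a robust scale $s_n$ of the projected data is largest. For observations $X_1,\dots,X_n$ in a separable Hilbert space $\cH$, the first direction is
\[
\wphi_1=\mathop{\arg\max}_{\|\alpha\|=1}s_n(\ip{\alpha}{X_1},\dots,\ip{\alpha}{X_n}),
\]
and later ones are found under orthogonality constraints. Bali, Boente, Tyler and Wang (2011) developed this method for functional data, with the median absolute deviation (\mad) and $M$-scales as indices, and added penalized and sieve versions. Their main results, Theorems 4.1 and 4.2, establish strong consistency but give no rate.

In finite dimension, Croux and Ruiz-Gazen (2005) computed influence functions. Cui, He and Ng (2003) proved asymptotic normality and explained why this requires a scale with a continuous influence function, which excludes the \mad. For functional data, Bali and Boente (2015) obtained influence functions, and Kalogridis and Van Aelst (2019) applied the estimators to regression. Boente, Rodriguez and Sued (2019) proved asymptotic normality of the spherical principal components and noted that the limit distribution of the projection-pursuit estimators was unknown. We know of no published rate for the latter in infinite dimension.

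The theory of Kim and Pollard (1990) suggests the rate $n^{-1/3}$ for the \mad. We show that for functional data this is true only for some spectra. If the data are elliptical and the scatter operator has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, the squared error of each \mad\ direction has exact order
\begin{equation}\label{R}
R_n=\inf_{d\ge1}\Bigl\{n^{-2/3}\sum_{j\le d}(\lambda_j/j)^{1/3}+n^{-1/2}\Bigl(\sum_{j>d}\lambda_j\Bigr)^{1/2}\Bigr\}.
\end{equation}
No moment of the data and no regularity of the eigenvalue sequence is required.

Three ideas in the proofs come from elsewhere. The limit theorem follows the plan of Kim and Pollard (1990). The upper bound gains over an entropy integral by adapting the chain to each point of an ellipsoid, as in the ellipsoid theorem of Talagrand (2014). The lower bound builds a direction by orthogonal increments, in the spirit of Subag (2021) and of the algorithms of Montanari and Zhou (2024) and Huang, Sellke and Sun (2026) for projecting isotropic Gaussian data in proportional dimension.

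Sections \ref{prelim} and \ref{est} describe the model and the estimators. Rates are given in Section \ref{rates} and the limit distribution in Section \ref{limit}. Section \ref{unif} states the uniform results on which they rest, and Section \ref{concl} contains some final comments. Proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Elliptical random elements}
The observations are independent copies of
\begin{equation}\label{model}
X=\mu+Z\sum_{j\ge1}\lambda_j^{1/2}N_j\phi_j .
\end{equation}
Here the $\phi_j$ are orthonormal, $\lambda_1\ge\lambda_2\ge\dots\ge0$ are summable, the $N_j$ are independent standard normal, and $Z>0$ is an arbitrary random variable independent of them. Every elliptical element with a scatter operator of infinite rank and no atom at its center has this form [Boente, Salibi\'an Barrera and Tyler (2014), Proposition 2.1]. Put $\Gamma=\sum_j\lambda_j\phi_j\otimes\phi_j$ and $\sigma^2(\alpha)=\ip{\alpha}{\Gamma\alpha}$.

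Let $F$ be the distribution function of $ZN_1$, and $f$ its density. As a mixture of centered normal densities, $f$ is even, positive and decreasing in $|t|$, and $|t|f(t)+t^2|f'(t)|$ is bounded on $t\ne0$. It may be unbounded at $0$.

\subsection{Scale estimators}
Let $\chi(y)=\nu((0,|y|))$, where $\nu$ is a probability measure on $(0,\infty)$, and let $0<b<1$. The $M$-scale of $y_1,\dots,y_n$ about their median $\wmu$ is an equivariant choice of $\ws\ge0$ such that
\begin{equation}\label{Mscale}
\frac1n\sum_{i=1}^n\chi\Bigl(\frac{y_i-\wmu}{s}\Bigr)
\end{equation}
is at least $b$ for $0<s<\ws$ and at most $b$ for $s>\ws$. The \mad\ corresponds to $\nu=\delta_1$ and $b=1/2$. We write $s_n(\alpha)$ for the scale of $\ip{\alpha}{X_1},\dots,\ip{\alpha}{X_n}$.

Replacing $(Z,\Gamma)$ by $(cZ,\Gamma/c^2)$ does not change (\ref{model}), so we normalize by $\E\chi(ZN_1)=b$. The population scale of $\ip{\alpha}{X}$ is then $\sigma(\alpha)$. Put $\gamma=2\int af(a)\,\nu(da)\in(0,\infty)$. For the \mad, $F(1)=3/4$ and $\gamma=2f(1)$.

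\section{The estimators}\label{est}

We use the unified formulation (3.10) of Bali et al.\ (2011). Let $\lceil\cdot,\cdot\rceil$ be a positive semidefinite symmetric bilinear form on a subspace of $\cH$. Put $\Psi(\alpha)=\lceil\alpha,\alpha\rceil$ on that subspace and $\Psi=\infty$ outside it, with $0\cdot\infty=0$. Given $\rho,\tau\ge0$ and a subspace $\cH_n$, all of which may depend on $n$ and on the data, let $\ip{\alpha}{\beta}_\tau=\ip{\alpha}{\beta}+\tau\lceil\alpha,\beta\rceil$. Then $\wphi_m$ maximizes
\[
J(\alpha)=s_n^2(\alpha)-\rho\Psi(\alpha)\quad\text{over}\quad
\{\alpha\in\cH_n:\ \|\alpha\|_\tau=1,\ \ip{\alpha}{\wphi_j}_\tau=0\text{ for }j<m\},
\]
and $\wlam_m=s_n^2(\wphi_m)$. The results apply to any measurable maximizers, with signs chosen so that $\ip{\wphi_m}{\phi_m}\ge0$. The \emph{raw} estimators have $\rho=\tau=0$ and $\cH_n=\cH$.

\section{Rates of convergence}\label{rates}

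The following assumptions are in force throughout.
\begin{itemize}
\item[(E1)] $X$ satisfies (\ref{model}), and $\lambda_1>\dots>\lambda_q>\lambda_{q+1}>0$ for a fixed $q\ge1$.
\item[(E2)] $\chi(y)\le Cy^2$ for some constant $C$.
\end{itemize}
Condition (E2) holds for the \mad\ and for the Beaton--Tukey score, the two robust choices in Bali et al.\ (2011). Write
\[
S_d=\sum_{j\le d}(\lambda_j/j)^{1/3},\qquad T_d=\sum_{j>d}\lambda_j,\qquad
A_n=\max_{m\le q}\inf_{\beta\in\cH_n}\{\|\beta-\phi_m\|^2+(\rho+\tau)\Psi(\beta)\}.
\]
The approximation error $A_n$ is zero for the raw estimators. It is at most a constant times $\rho+\tau$ when $\cH_n=\cH$ and $\Psi(\phi_m)<\infty$ for $m\le q$.

\begin{lemma}\label{lemR}
{\rm(a)} $n^{2/3}R_n$ increases to $S_\infty\in(0,\infty]$, and $n^{1/2}R_n\to0$.

{\rm(b)} For every integer $D\ge1$,
\[
S_D^3\le C(n^2R_n^3+DnR_n^2),\qquad T_D\le C(nR_n^2+n^2R_n^3/D).
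\]
\end{lemma}

Our first theorem attaches a rate to the consistency of all the estimators of Section \ref{est}.

\begin{theorem}\label{upper}
If $A_n\to0$ in probability, then for $m\le q$,
\[
\|\wphi_m-\phi_m\|^2+(\rho+\tau)\Psi(\wphi_m)+|\wlam_m-s_n^2(\phi_m)|=O_P(R_n+A_n).
\]
If $A_n=o_P(n^{-1/2})$, then $\sqrt n(\wlam_m-\lambda_m)$ is asymptotically normal with mean $0$ and variance $4\lambda_m^2\gamma^{-2}\operatorname{var}\chi(ZN_1)$.
\end{theorem}

The main result is that the raw \mad\ estimators attain this bound, for every distribution in the model and every component.

\begin{theorem}\label{exact}
For the raw estimators based on the \mad\ and every $m\le q$,
\[
\lim_{M\to\infty}\liminf_{n\to\infty}\Pb\bigl(R_n/M\le\|\wphi_m-\phi_m\|^2\le MR_n\bigr)=1 .
\]
In particular, $n^{1/3}\|\wphi_m-\phi_m\|$ is bounded in probability if $\sum_j(\lambda_j/j)^{1/3}<\infty$, and tends to infinity in probability otherwise.
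\end{theorem}

\emph{Some remarks.} (i) Suppose $\lambda_j\asymp j^{-a}$. Evaluating (\ref{R}) gives the exact order of $\|\wphi_m-\phi_m\|$:
\[
n^{-1/3}\quad(a>2),\qquad n^{-1/3}\sqrt{\log n}\quad(a=2),\qquad n^{-a/(2a+2)}\quad(1<a<2).
\]
Brownian motion and the Brownian bridge fall in the middle case.

(ii) By Lemma \ref{lemR}(a), the raw directions always have error $o_P(n^{-1/4})$. Letting $a\downarrow1$ shows that the exponent $1/4$ cannot be improved. The raw principal values are nevertheless always asymptotically normal at rate $\sqrt n$.

(iii) The law of $Z$ affects only the constants. Thus the rate is the same for Gaussian and for Cauchy processes.

\section{Asymptotic distribution}\label{limit}

Let $\cN_m=\{\phi_1,\dots,\phi_m\}^\perp$. Let $W_1,\dots,W_q$ be independent centered Gaussian processes, with $W_m$ indexed by $\phi_m^\perp$, such that
\[
W_m(0)=0,\qquad \E\{W_m(h)-W_m(h')\}^2=\|\Gamma^{1/2}(h-h')\|.
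\]
Each is L\'evy's Brownian field composed with $\Gamma^{1/2}$. Put
\[
Q_m(h)=\lambda_m\|h\|^2-\ip{h}{\Gamma h},\qquad
\kappa_m^2=\frac{2\lambda_m^{3/2}}{\pi f(1)^2}\,\E e^{-1/(2Z^2)} .
\]

\begin{theorem}\label{law}
Assume $\sum_j(\lambda_j/j)^{1/3}<\infty$. Then $W_m$ has a version that is weakly continuous on balls, and $\kappa_mW_m-Q_m$ has almost surely a unique maximizer $V_m$ over $\cN_m$, which is nonzero. For the raw estimators based on the \mad,
\[
\bigl(n^{1/3}(\wphi_m-\phi_m)\bigr)_{m\le q}\ \longrightarrow\ \Bigl(V_m-\sum_{j<m}\ip{V_j}{\phi_m}\phi_j\Bigr)_{m\le q}
\]
in distribution, in the norm topology of $\cH^q$.
\end{theorem}

\section{Some uniform results}\label{unif}

From now on $\mu=0$, $m\le q$ is fixed and $R=R_n$. Positive constants $c,C$ may depend on the law of $X$, on the scale and on $q$. Put $g_0=N_m$, and let $g=(g_1,g_2,\dots)$ list the remaining $N_j$ in order. For $v\in\ell^2$ define $\|v\|_*=(1+\|v\|^2)^{1/2}$ and
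\[
Y(v)=\frac{Z(g_0+\ip{v}{g})}{\|v\|_*},\qquad
G_n(v,t)=\frac1n\sum_{i=1}^n\ind\{Y_i(v)\le t\}-F(t).
\]
Each $Y(v)$ has distribution $F$. For $h\perp\phi_m$, let $v(h)$ list the numbers $(\lambda_j/\lambda_m)^{1/2}\ip{h}{\phi_j}$, $j\neq m$, and put $\cV(\delta)=\{v(h):\|h\|\le\delta\}$. If $\wmu(v)$ and $\ws(v)$ are the median and the scale of the $Y_i(v)$, then
\begin{equation}\label{factor}
s_n(\phi_m+h)=\sigma(\phi_m+h)\,\ws(v(h)).
\end{equation}

\begin{proposition}\label{chain}
Let $\delta>0$, $r\ge n^{-3/4}$ and $2^K\le nr<2^{K+1}$, and put
\[
\Lambda_k=\sum_{l=0}^K2^{-(k-l)_+}(4^l\lambda_{2^l})^{1/3}.
\]
Assume $\delta^2\Lambda_K^3\le Bn^2r^4$ and $\delta^2T_{2^K}\le Bnr^3$. Let $I$ be a bounded open interval of $F$-measure $\vartheta$. For $0\le k\le K$ there are roundings $v^{(k)}$ and $t^{(k)}\in\bar I$, taking at most $\exp(C2^k)$ values, with $v^{(k)}/\delta$ depending only on $v/\delta$ and $k$, such that
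\[
\E\sup_{v\in\cV(\delta),\,t\in I}|G_n(v,t)-G_n(v^{(k)},t^{(k)})|
\le C_B\{\delta^{1/2}\Lambda_k^{3/4}n^{-1/2}+(\vartheta/n)^{1/2}+r\}.
\]
For $k=0$ the bound also holds with $(v^{(0)},t^{(0)})$ replaced by $(0,t_0)$, for any $t_0\in I$.
\end{proposition}

Let $\eta=R^{3/5}$. Put $I(0)=\{t:|F(t)-1/2|<\eta\}$ and, for $a\neq0$, $I(a)=\{t:|t-a|<\eta(1+|a|)\}$. Define
\begin{align*}
\Omega(\delta,a)&=\sup_{v\in\cV(\delta),\,t\in I(a)}|G_n(v,t)-G_n(0,a)|,\\
\Omega(\delta)&=\Omega(\delta,0)+\int\{\Omega(\delta,a)+\Omega(\delta,-a)\}\,\nu(da),\\
L_n(v)&=\int\{G_n(v,-a)-G_n(v,a)\}\,\nu(da).
\end{align*}

\begin{corollary}\label{bahadur}
{\rm(a)} Uniformly in $n^{-3/8}\le\delta\le1$,
\[
\E\Omega(\delta)\le C(\delta^{1/2}R^{3/4}+\delta^{2/3}R^{2/3})+o(R).
\]
There is $\Xi_n=O_P(1)$ such that $\Omega(\delta)\le\Xi_n(R+\delta\sqrt R)$ for all $\delta\le1$.

{\rm(b)} With probability tending to one, for all $\delta\le1$ and $v\in\cV(\delta)$, we have $|\wmu(v)|+|\ws(v)-1|\le\eta/2$ and
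\[
|\wmu(v)-\wmu(0)|+|\ws(v)-1-L_n(0)/\gamma|\le C\Omega(\delta)+o(R).
\]
\end{corollary}

The last result produces directions along which unusually few observations are near the center. It is uniform in the first $m-1$ coordinates, because these are dictated by $\wphi_1,\dots,\wphi_{m-1}$. We identify $a\in\mathbb R^{m-1}$ with $(a,0,0,\dots)\in\ell^2$.

\begin{proposition}\label{push}
Assume $S_\infty=\infty$ and let the scale be the \mad. There is a constant $C_0$, and for each $M\ge1$ a constant $c_M>0$, such that for every $\theta\in(0,1]$ the following holds with probability tending to one.

For every $(a,t)\in\mathbb R^{m-1}\times\mathbb R$ with $|(a,t-1)|_\infty\le\sqrt R$, there is $h_+\in\cN_m$ with $\|h_+\|^2\le C_0\theta^2R$ such that
\[
G_n(v,t''/\|v\|_*)-G_n(v,t'/\|v\|_*)\ge L_n(0)+c_M\theta R,\qquad v=a'+v(h_+),
\]
whenever $|(a',t')-(a,t)|_\infty\le MR$ and $|t''+1|\le\sqrt R$.
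\end{proposition}

\section{Concluding remarks}\label{concl}

Under the elliptical model, for which Bali et al.\ (2011) established Fisher-consistency, we have strengthened their consistency theorems in three ways.

(a) The raw, penalized and sieve estimators, and their combinations, obey one rate bound, which needs no moments and allows data-driven smoothing.

(b) For the raw \mad\ estimators this bound is the exact rate, for every spectrum.

(c) The cube-root rate holds precisely when $\sum_j(\lambda_j/j)^{1/3}<\infty$, and its limit law is identified.

These are statements in probability about exact maximizers. They do not cover the nonelliptical laws allowed in the original consistency theorems. The lower bound concerns only the raw \mad\ estimators, and smooth scores or suitable smoothing may give faster rates. When the series diverges we determine the order of the error but not its constant.

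\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Besides Bernstein's inequality and Gaussian concentration, we use three standard facts.

The first follows from the formula for the derivative of a bivariate normal probability in the correlation [Plackett (1954)]. Let $E(v,t)=\{Y(v)\le t\}$, and let $\omega\le(\pi/2)\|v-v'\|$ be the angle between $(1,v)$ and $(1,v')$. Then
\begin{equation}\label{wedge}
\Pb\{E(v,t)\triangle E(v',t)\mid Z\}=\frac1\pi\int_0^\omega\exp\Bigl\{-\frac{t^2}{Z^2(1+\cos u)}\Bigr\}du\le\|v-v'\|.
\end{equation}

The second is Chevet's inequality [Vershynin (2018), Section 8.7]. If $\mathbf G$ has independent standard normal entries, then
\[
\E\sup_{x\in A,\,u\in U}\ip{x}{\mathbf Gu}\le C\{\operatorname{rad}(A)w(U)+\operatorname{rad}(U)w(A)\},
\]
where $\operatorname{rad}$ is the largest norm of an element and $w$ is the Gaussian width.

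The third is the relative Vapnik--Chervonenkis inequality [Boucheron, Bousquet and Lugosi (2005), Section 5.1]. For a class of sets of bounded VC dimension and any fixed $p$, with probability at least $1-n^{-p}$ every set $A$ in the class satisfies
\begin{equation}\label{VC}
|P_n(A)-P(A)|\le C_p\{(P(A)\log n/n)^{1/2}+\log n/n\},
\end{equation}
where $P_n$ is the empirical measure of a sample from $P$.

\begin{proof}[Proof of Lemma \ref{lemR}]
(a) The sequence $n^{2/3}R=\inf_d(S_d+n^{1/6}T_d^{1/2})$ is nondecreasing and at most $S_\infty$. For every $d$ it is at least $\min(S_d,n^{1/6}\lambda_d^{1/2})$, which gives the limit. Also, $\limsup n^{1/2}R\le T_d^{1/2}$ for every $d$.

(b) Choose $d$ with $S_d\le2n^{2/3}R$ and $T_d\le4nR^2$. H\"older's inequality gives $S_D\le S_d+C(DT_d)^{1/3}$. For $j\le d$ we have $S_d\ge j(\lambda_j/j)^{1/3}$, so $\lambda_j\le S_d^3/j^2$. Hence $T_D\le T_d+S_d^3/D$.
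\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
Constants in this proof may depend on $B$.

\emph{Step 1: the roundings.} Every $v\in\cV(\delta)$ can be written as $v_j=(\lambda_j/\lambda_m)^{1/2}x_j$ with $\|x\|\le\delta$. Let $v_{[l]}$ be the block of coordinates $2^l\le j<2^{l+1}$, and let $\delta'=\delta(\lambda_1/\lambda_m)^{1/2}$. Let $y_l$ be the smallest of the numbers $\delta'2^{-e}$, $e=0,\dots,3l$, that is at least $\|v_{[l]}\|$. Then $y_l\le2\|v_{[l]}\|+\delta'8^{-l}$.

For $l\le k$, round $v_{[l]}/y_l$ to a fixed $8^{-(k-l)}$-net of the unit ball having at most $(3\cdot8^{k-l})^{2^l}$ points, and multiply back by $y_l$. Set the later blocks to zero. This defines $v^{(k)}$. Divide $I$ into $8^k$ intervals of equal $F$-measure, and let $t^{(k)}$ be the left endpoint of the one containing $t$. The number of pairs $(v^{(k)},t^{(k)})$ is at most
\[
8^k\prod_{l\le k}(3l+1)(3\cdot8^{k-l})^{2^l}\le\exp(C2^k).
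\]

On the blocks $0,\dots,K$, the distance from $v^{(k)}$ to $v$ is at most $\Delta_k=\sum_{l\le K}8^{-(k-l)_+}y_l$. Summing geometric series,
\begin{equation}\label{holder}
\sum_{j=k}^K(2^j\Delta_j)^{1/2}\le C\sum_{l\le K}2^{-(k-l)_+}(2^ly_l)^{1/2}\le C\delta^{1/2}\Lambda_k^{3/4}.
\end{equation}
For the last inequality, use $\|v_{[l]}\|\le C\lambda_{2^l}^{1/2}\|x_{[l]}\|$ and H\"older's inequality with exponents $4$ and $4/3$. The terms $\delta'8^{-l}$ contribute at most $C\delta^{1/2}(k+1)2^{-k}$, which is absorbed because $\Lambda_k\ge c2^{-k}$. Taking $k=K$ gives $\Delta_K\le Cnr^2/2^K\le Cr$.

\emph{Step 2: the links.} By (\ref{wedge}), the events $E(v^{(j)},t^{(j)})$ and $E(v^{(j-1)},t^{(j-1)})$ have a symmetric difference of probability at most $C(\Delta_{j-1}+\vartheta8^{-j})$. There are at most $\exp(C2^j)$ such pairs. Fix $z\ge1$, and apply Bernstein's inequality to each pair, with its own variance and with exponent $Cz2^j$. With probability at least $1-e^{-z}$, all the increments of $G_n$ at all levels $j$ are then at most
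\[
Cz\{(2^j(\Delta_{j-1}+\vartheta8^{-j})/n)^{1/2}+2^j/n\}.
\]
By (\ref{holder}), their sum over $k<j\le K$ is at most $Cz$ times the asserted bound. The link from $(0,t_0)$ to $(v^{(0)},t^{(0)})$ is treated in the same way.

\emph{Step 3: the remainder.} The difference $v-v^{(K)}$ lies in the set $U$ of all $u$ whose blocks $0,\dots,K$ have total norm at most $Cr$ and whose later coordinates are $(\lambda_j/\lambda_m)^{1/2}x_j$ with $\|x\|\le\delta$. Since $\lambda_{2^{K+1}}\le2^{-K}T_{2^K}$, the hypotheses give
\[
\operatorname{rad}(U)\le Cr,\qquad w(U)\le C(2^{K/2}r+\delta T_{2^K}^{1/2})\le C(nr^3)^{1/2}.
\]

Fix a value $v^\circ$ of $v^{(K)}$ and an endpoint $t$ of level $K$. Write $\bar g_i=(g_{i0},g_{i1},\dots)$, and put
\[
p_i=\ip{(1,v^\circ)}{\bar g_i}/\|v^\circ\|_*,\qquad c_i=1/\max(|p_i-t/Z_i|,r).
\]
For $v=v^\circ+u$ with $u\in U$, let $u^\perp$ be the component of $(0,u)$ orthogonal to $(1,v^\circ)$. The angle between $(1,v)$ and $(1,v^\circ)$ is at most $Cr$, so
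\[
|Y_i(v)/Z_i-p_i|\le Cr^2|p_i|+|\ip{u^\perp}{\bar g_i}|.
\]
If observation $i$ lies in $E(v,t)\triangle E(v^\circ,t)$ and $|p_i|\le1/r$, it follows that $1/c_i\le Cr+|\ip{u^\perp}{\bar g_i}|$. The number of observations in this symmetric difference is therefore at most
\begin{equation}\label{flips}
C\sum_i\bigl(\ind\{|p_i|>1/r\}+r^2c_i^2\bigr)+C\sup_{u\in U}\sum_ic_i^2\ip{u^\perp}{\bar g_i}^2 .
\end{equation}

Put $\ell=Cz2^K\le Cznr$. The terms of the first sum are bounded. They have mean at most $Cr$, because $p_i$ is standard normal and independent of $Z_i$. So the first sum is at most $Cznr$, except with probability $e^{-\ell}$.

The variables $\ip{u^\perp}{\bar g_i}$ are independent of the $c_i$, and projection does not increase radius or width. Apply Chevet's inequality conditionally on the $c_i$, with $A$ the image of the unit ball under $\operatorname{diag}(c_i)$, and then Gaussian concentration. Except with probability $e^{-\ell}$, the square root of the supremum in (\ref{flips}) is at most
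\[
C\Bigl\{r\Bigl(\sum_ic_i^2\Bigr)^{1/2}+r^{-1}(nr^3)^{1/2}+\ell^{1/2}\Bigr\}.
\]
Thus, with probability at least $1-e^{-z}$, (\ref{flips}) is at most $Cznr$ for all $(v^\circ,t)$.

Finally, let $t$ lie between consecutive endpoints $t_1=t^{(K)}$ and $t_2$. Then $E(v,t)\triangle E(v^\circ,t_1)$ is contained in the union of the two sets $E(v,t_j)\triangle E(v^\circ,t_j)$ and of $E(v^\circ,t_2)\setminus E(v^\circ,t_1)$. The last set has probability at most $8^{-K}\le Cr$, and Bernstein's inequality bounds all its counts by $Cznr$. Hence $|G_n(v,t)-G_n(v^{(K)},t^{(K)})|\le Czr$ uniformly, with probability at least $1-2e^{-z}$. Integrating over $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bahadur}]
(a) Take $r=\delta^{1/2}R^{3/4}+\delta^{2/3}R^{2/3}$. For large $n$ this is at least $n^{-3/4}$, and it satisfies $\delta^2R^3\le r^4$ and $\delta^2R^2\le r^3$. We have $\Lambda_K\le\Lambda_0\le CS_{2^K}$. Lemma \ref{lemR}(b) therefore gives $\delta^2\Lambda_0^3\le Cn^2r^4$ and $\delta^2T_{2^K}\le Cnr^3$, so Proposition \ref{chain} applies with $k=0$.

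Since $|t|f(t)$ is bounded, $I(a)$ has $F$-measure at most $C\eta(1+1/|a|)$ for $a\ne0$. By (E2), $\int a^{-1/2}\nu(da)<\infty$. Hence $\E\Omega(\delta)\le Cr+C(\eta/n)^{1/2}$, and $(\eta/n)^{1/2}\le CR^{21/20}$. For the second assertion take
\[
\Xi_n=2R^{-1}\sum_{j\ge0}2^{-j}\Omega(\min(2^j\sqrt R,1)),
\]
which has bounded expectation.

(b) Part (a) gives $\Omega(1)=o_P(\eta)$. The variables $G_n(0,0)$ and $L_n(0)$ are $O_P(n^{-1/2})=o_P(\eta)$. On $I(0)$, the empirical distribution function of the $Y_i(v)$ is within $\Omega(\delta)$ of $F+G_n(0,0)$. Therefore
\[
|F(\wmu(v))-1/2+G_n(0,0)|\le\Omega(\delta).
\]
As $f\ge f(1)$ on $[-1,1]$, this gives $\sup_{v\in\cV(1)}|\wmu(v)|=o_P(\eta)$ and $|\wmu(v)-\wmu(0)|\le C\Omega(\delta)$.

Now let $|u|,|s-1|\le\eta/2$. The bounds on $f$ and $f'$, together with (E2), give
\begin{align*}
\E\chi\Bigl(\frac{ZN_1-u}{s}\Bigr)&=\int\{2-F(as+u)-F(as-u)\}\,\nu(da)\\
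&=b-\gamma(s-1)+O\Bigl(\eta^2+\int\min(1,\eta^2/a^2)\,\nu(da)\Bigr),
\end{align*}
and the error is $O(\eta^2\log(1/\eta))=o(R)$. Since $u\pm as\in I(\pm a)$, we obtain
\begin{equation}\label{lin}
\Bigl|\frac1n\sum_i\chi\Bigl(\frac{Y_i(v)-u}{s}\Bigr)-b+\gamma(s-1)-L_n(0)\Bigr|\le\Omega(\delta)+o(R).
\end{equation}
Take $u=\wmu(v)$. The claims on $\ws(v)$ follow from the sign conditions on (\ref{Mscale}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We first note that
\begin{equation}\label{GC}
\sup_{\|\alpha\|\le1}|s_n(\alpha)-\sigma(\alpha)|\to0\quad\text{almost surely}.
\end{equation}
Indeed, Lemma 6.1 and Theorem 6.1 of Bali et al.\ (2011) state that, almost surely, the Prohorov distance between the empirical and true laws of $\ip{\alpha}{X}$ tends to zero uniformly in $\|\alpha\|=1$. If $\sigma(\alpha_n)\to\sigma$ along a subsequence, the empirical laws thus converge to that of $\sigma ZN_1$. Their medians tend to $0$, and (\ref{Mscale}) tends to $\E\chi(\sigma ZN_1/s)$. This limit exceeds $b$ for $s<\sigma$ and is less than $b$ for $s>\sigma$, so $s_n(\alpha_n)\to\sigma$.

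By Corollary \ref{bahadur}, uniformly in $\|h\|\le1$,
\begin{equation}\label{mod}
|\ws(v(h))-\ws(0)|\le O_P(1)(R+\|h\|\sqrt R).
\end{equation}
Put $x=R+A_n$, and assume the first assertion for the indices $j<m$.

Choose $\beta\in\cH_n$ with $\|\beta-\phi_m\|^2+(\rho+\tau)\Psi(\beta)\le x$. By the Cauchy--Schwarz inequality, $\ip{\beta}{\wphi_j}_\tau=O_P(\sqrt x)$ for $j<m$. Subtracting these components and normalizing yields a feasible $\beta^*$ with $\|\beta^*-\phi_m\|^2+(\rho+\tau)\Psi(\beta^*)=O_P(x)$. Write $\beta^*=c^*(\phi_m+h)$ with $h\perp\phi_m$. Then $\|h\|^2=O_P(x)$ and
\[
c^{*2}=\frac{1-\tau\Psi(\beta^*)}{1+\|h\|^2}=1-O_P(x).
\]
Since $\sigma^2(\beta^*)\ge c^{*2}\lambda_m$, (\ref{factor}) and (\ref{mod}) give
\begin{equation}\label{low}
J(\wphi_m)\ge J(\beta^*)\ge s_n^2(\phi_m)-O_P(x).
\end{equation}

Next let $\hat c=\ip{\wphi_m}{\phi_m}$, $e=\wphi_m-\hat c\phi_m$ and $y=\|e\|^2+(\rho+\tau)\Psi(\wphi_m)$. Note that $\hat c^2+\|e\|^2+\tau\Psi(\wphi_m)=1$. For $j<m$,
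\[
\ip{\wphi_m}{\phi_j}=\ip{\wphi_m}{\phi_j-\wphi_j}-\tau\lceil\wphi_m,\wphi_j\rceil=O_P(\sqrt x).
\]
Consequently,
\[
\sigma^2(\wphi_m)\le\lambda_m-(\lambda_m-\lambda_{m+1})\|e\|^2-\lambda_m\tau\Psi(\wphi_m)+O_P(x).
\]
Together with (\ref{GC}) and (\ref{low}), this shows that $y=o_P(1)$. We may therefore apply (\ref{mod}) with $h=e/\hat c$, which gives
\[
J(\wphi_m)\le s_n^2(\phi_m)-cy+O_P(x+\sqrt{xy}).
\]
Comparison with (\ref{low}) yields $y=O_P(x)$ and $J(\wphi_m)=s_n^2(\phi_m)+O_P(x)$. As $1-\hat c^2\le y$, the induction is complete.

Finally, $s_n^2(\phi_m)=\lambda_m\ws(0)^2$ and $\ws(0)=1+L_n(0)/\gamma+O_P(R)$. Here $R=o(n^{-1/2})$ and $L_n(0)=n^{-1}\sum_i\chi(Y_i(0))-b$ almost surely. The central limit theorem gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{law}]
Here $R\asymp n^{-2/3}$ and $L_n(v)=G_n(v,-1)-G_n(v,1)$. For $h\perp\phi_m$ put
\[
M_{n,m}(h)=2\lambda_m\gamma^{-1}n^{2/3}\{L_n(v(n^{-1/3}h))-L_n(0)\}.
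\]

\emph{Step 1: the local process.} Fix $L,\varepsilon>0$ and $t_0=\pm1$. Apply Proposition \ref{chain} with $\delta=Ln^{-1/3}$, $r=\varepsilon n^{-2/3}$ and $I=I(t_0)$. The series $\sum_l(4^l\lambda_{2^l})^{1/3}$ converges, so $\Lambda_K\to0$ and $T_D=o(1/D)$. The hypotheses thus hold with $B=1$ for large $n$. Letting $\varepsilon\to0$, we get
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\ n^{2/3}\,\E\sup_{v,t}|G_n(v,t)-G_n(v^{(k)},t^{(k)})|=0 .
\]
For fixed $k$, Chebyshev's inequality allows $t^{(k)}$ to be replaced by $t_0$ at a cost of $O_P((\eta/n)^{1/2})=o_P(n^{-2/3})$.

This has two consequences. First, $M_{n,m}$ satisfies the finite-partition criterion for asymptotic tightness on $\{\|h\|\le L\}$ [van der Vaart and Wellner (1996), Theorem 1.5.6]. Second, on $\cV(\delta)$, (\ref{lin}) holds with $L_n(v)$ in place of $L_n(0)$ and with error $o_P(n^{-2/3})$. So $\ws(v)=1+L_n(v)/\gamma+o_P(n^{-2/3})$. Let $\alpha$ be the unit vector proportional to $\phi_m+n^{-1/3}h$. Then $\sigma^2(\alpha)=\lambda_m-n^{-2/3}Q_m(h)+O(n^{-4/3})$, and uniformly on balls
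\begin{equation}\label{local}
n^{2/3}\{s_n^2(\alpha)-s_n^2(\phi_m)\}=M_{n,m}(h)-Q_m(h)+o_P(1).
\end{equation}

By (\ref{wedge}), for each threshold $\pm1$, the symmetric difference corresponding to $h$ and $h'$ has probability
\[
n^{-1/3}\bigl\{\pi^{-1}\lambda_m^{-1/2}\|\Gamma^{1/2}(h-h')\|\,\E e^{-1/(2Z^2)}+o(1)\bigr\}.
\]
Given $Z$, this event forces $|N_m\mp1/Z|\le n^{-1/4}$, up to probability $o(n^{-1/3})$. Two such events, with different signs or different $m$, therefore intersect with conditional probability $o(n^{-1/3})$. The same holds unconditionally, by (\ref{wedge}) and dominated convergence. So the covariances of $(M_{n,m})_{m\le q}$ converge to those of $(\kappa_mW_m)_{m\le q}$.

The summands are $O(n^{-1/3})$, so Lindeberg's theorem applies, and the processes converge jointly in $\ell^\infty$ of each ball. They are asymptotically equicontinuous for $\|\Gamma^{1/2}\cdot\|$, and the limits are uniformly continuous on balls for this seminorm [van der Vaart and Wellner (1996), Example 1.5.10]. Since $\Gamma$ is compact, the limits are weakly continuous on balls.

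\emph{Step 2: the maximizer.} By scaling, $\E\sup_{\|h\|\le L}|W_m(h)|=CL^{1/2}$. Hence $W_m(h)=o(\|h\|^2)$ almost surely as $\|h\|\to\infty$. On $\cN_m$, $Q_m^{1/2}$ is an equivalent Hilbert norm, so the maximum is attained. It is not attained at $0$, because $W_m$ is a Brownian motion along $\phi_{m+1}$.

For uniqueness we adapt Lemma 2.6 of Kim and Pollard (1990). Fix $h_0\in\cN_m$ with $\Gamma h_0\ne0$, and let $k(h)=\E W_m(h)W_m(h_0)$, a bounded function. Write $W_m=W'+W_m(h_0)k/k(h_0)$, with $W'$ independent of $W_m(h_0)$. Given $W'$, the maximum is a convex function of $W_m(h_0)$, hence almost surely differentiable at that value. All maximizers then have the same value of $k$. Let $h_0$ run through a countable dense set. Any two maximizers $h,h'$ satisfy
\[
\|\Gamma^{1/2}h\|-\|\Gamma^{1/2}(h-h_0)\|=\|\Gamma^{1/2}h'\|-\|\Gamma^{1/2}(h'-h_0)\|\quad\text{for all }h_0\in\cN_m .
\]
Taking $h_0=h$ and $h_0=h'$ gives $\Gamma^{1/2}h=\Gamma^{1/2}h'$. Maximizers are orthogonal to $\ker\Gamma$, so $h=h'$. Every maximizing sequence converges weakly to $V_m$, with $Q_m$ converging to $Q_m(V_m)$. It therefore converges in norm.

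\emph{Step 3: the constraints.} Put $u_m(h_1,\dots,h_{m-1})=-\sum_{j<m}\ip{h_j}{\phi_m}\phi_j$. By Theorem \ref{upper}, $\wphi_m$ is proportional to $\phi_m+n^{-1/3}(u+V_{n,m})$, where $u\in\operatorname{span}(\phi_1,\dots,\phi_{m-1})$ and $V_{n,m}\in\cN_m$ are $O_P(1)$. Orthogonality gives $u=u_{n,m}+O_P(n^{-1/3})$, with $u_{n,m}=u_m(V_{n,1},\dots,V_{n,m-1})$. Likewise, uniformly on balls, every $h\in\cN_m$ is completed to a feasible direction by some $u=u_{n,m}+O_P(n^{-1/3})$.

Now $Q_m(u+h)=Q_m(u)+Q_m(h)$. By (\ref{local}) and equicontinuity, $V_{n,m}$ therefore maximizes $M_{n,m}(u_{n,m}+h)-Q_m(h)$ up to $o_P(1)$, against all $h$ in any fixed ball of $\cN_m$. Define $V_m^*$ recursively as the maximizer over $\cN_m$ of
\[
\kappa_mW_m(u_m(V_1^*,\dots,V_{m-1}^*)+h)-Q_m(h).
\]
The $W_m$ are independent and have stationary increments, so $(V^*_m)$ has the law of $(V_m)$.

Let $\mathcal C\subset\cH^q$ be closed, and fix $L$. Let $\mathcal D_\varepsilon$ be the set of $q$-tuples of functions $(x_m)$ for which there is $(h_m)\in\mathcal C$ with the following property: each $h_m$ is an $\varepsilon$-maximizer of $x_m(u_m(h_1,\dots,h_{m-1})+h)-Q_m(h)$ in the ball of radius $L$ of $\cN_m$. The uniform closure of $\mathcal D_\varepsilon$ lies in $\mathcal D_{2\varepsilon}$. If $(\kappa_mW_m)$ belongs to every $\mathcal D_\varepsilon$ and $\max_m\|V_m^*\|\le L$, then $(V_m^*)\in\mathcal C$, by Step 2 and induction on $m$. Apply the portmanteau theorem, and let $\varepsilon\to0$ and then $L\to\infty$. This gives
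\[
\limsup_n\Pb\{(V_{n,m})\in\mathcal C\}\le\Pb\{(V_m^*)\in\mathcal C\}.
\]
Since $n^{1/3}(\wphi_m-\phi_m)=u_{n,m}+V_{n,m}+o_P(1)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{push}]
We choose $v(h_+)$ one block at a time. Each block adds independent Gaussian noise to the projections, and also pushes upward the observations that are currently near the threshold $t$.

\emph{Step 1: the sizes of the blocks.} Define $K$ and $k_1$ by $2^K\le nR<2^{K+1}$ and $2^{k_1}\le n^{2/3}R<2^{k_1+1}$. Then $k_1\to\infty$. Put $\ell_k=\lambda_{2^{k+1}}$ and
\[
\beta_k=(2^k\ell_k^2/n)^{1/3}\quad(k_1\le k\le K),\qquad
\beta_k=\ell_k(2^k/(nR))^{1/2}\quad(K<k\le K').
\]
Let $e_k=\beta_k^2/\ell_k$, with $0/0=0$. In the two ranges, $e_k$ equals $n^{-2/3}(4^k\ell_k)^{1/3}$ and $2^k\ell_k/(nR)$, respectively. For a large enough finite $K'$, depending on $n$,
\begin{equation}\label{ek}
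cR\le\sum_ke_k\le CR .
\end{equation}
The upper bound follows from Lemma \ref{lemR}(b). For the lower bound, take $D=2^{K+2}-1$ in (\ref{R}). Then either $S_D\ge n^{2/3}R/2$ or $T_D\ge nR^2/4$. Compare these sums with their dyadic versions; the omitted initial terms total at most $C2^{2k_1/3}=o(n^{2/3}R)$.

Lemma \ref{lemR}(b) also gives $\ell_{K+1}\le CR$. Hence $\sum_{k>K}\beta_k^2\le CR^2$ and $\sum_k\beta_k^2\le CR$. Define
\[
w_k=R+8^{-k}\sqrt R+\Bigl(\sum_{l\ge k}\beta_l^2\Bigr)^{1/2}\quad(k_1\le k\le K+1),
\]
and $w_k=w_{K+1}\le CR$ for larger $k$. Put $d_k=\beta_k(2^k/(nw_k))^{1/2}$. We claim that
\begin{equation}\label{wk}
\sum_{k\le K+1}(2^kw_k/n)^{1/2}\le CR,\qquad \sum_kd_k\ge cR .
\end{equation}
For the first bound, use $w_k\le CR+8^{-k}\sqrt R+\sum_{k\le l\le K}\beta_l$ and $(2^l\beta_l/n)^{1/2}=e_l$, and exchange the sums. For the second, note that $d_k\ge ce_k$ when $k>K$, while $e_k^2=d_k(2^kw_k/n)^{1/2}$ when $k\le K$. The Cauchy--Schwarz inequality gives $(\sum_{k\le K}e_k)^2\le CR\sum_{k\le K}d_k$, and (\ref{ek}) applies.

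\emph{Step 2: the construction.} Divide the cube of values $(a,t)$ into $8^{mk}$ congruent cells, and let $(a^{(k)},t^{(k)})$ be the center of the cell containing $(a,t)$. These partitions are nested. Fix $0<z_0<z_1$ with $\Pb(z_0\le Z\le z_1)\ge1/2$, and a constant $B\ge1$ to be chosen in Step 4. We define vectors $\zeta^k\in\mathbb R^n$ recursively. For $k_1\le k\le K+1$, let
\begin{gather*}
U_i^k=g_{i0}+\ip{a^{(k)}}{g_i}+\theta\sum_{k_1\le l<k}\beta_l\zeta_i^l,\\
J_k=\{i:z_0\le Z_i\le z_1,\ |U_i^k-t^{(k)}/Z_i|\le Bw_k\}.
\end{gather*}
For larger $k$, let $J_k=J_{K+1}$.

Let $\mathbf G_k$ be the $n\times2^k$ matrix of the $g_{ij}$ with $2^k\le j<2^{k+1}$. If $J_k\ne\emptyset$, put $\xi^k=\ind_{J_k}/|J_k|^{1/2}$ and $y_k=\mathbf G_k^{\mathsf T}\xi^k$, and define
\[
v_{[k]}=\theta\beta_k\frac{y_k}{\|y_k\|},\qquad
\zeta^k=\frac{\mathbf G_ky_k}{\|y_k\|}-(\|y_k\|-y_{k,1})\xi^k,
\]
where $y_{k,1}$ is the first coordinate of $y_k$. If $J_k=\emptyset$, let $v_{[k]}$ be $\theta\beta_k$ times the first coordinate vector, and let $\zeta^k$ be the first column of $\mathbf G_k$.

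For large $n$ we have $2^{k_1}\ge m$, so the eigenvalues attached to block $k$ are at least $\ell_k$. These blocks thus form $v(h_+)$ for some $h_+\in\cN_m$, and (\ref{ek}) gives $\|h_+\|^2\le\lambda_m\theta^2\sum_ke_k\le C_0\theta^2R$.

Condition on the $Z_i$ and on all coordinates before block $k$. This fixes $\xi^k$. If $\Pi$ is the projection orthogonal to $\xi^k$, then $y_k$ is standard normal and independent of $\Pi\mathbf G_k$. Moreover,
\[
\zeta^k=y_{k,1}\xi^k+\Pi\mathbf G_ky_k/\|y_k\|.
\]
So $\zeta^k$ is conditionally $N(0,I_n)$, and this also holds when $J_k=\emptyset$. For each fixed $(a,t)$, the $Z_i$, the $g_{ij}$ with $j<m$ and the $\zeta_i^k$ are therefore mutually independent, and all but the $Z_i$ are standard normal. For $v=a'+v(h_+)$,
\begin{equation}\label{decomp}
g_{i0}+\ip{v}{g_i}=U_i(a')+\Delta_i,\qquad U_i(a')=g_{i0}+\ip{a'}{g_i}+\theta\sum_k\beta_k\zeta_i^k,
\end{equation}
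where
\[
\Delta_i=\theta\sum_{k:\,i\in J_k}\beta_k(\|y_k\|-y_{k,1})|J_k|^{-1/2}\ge0 .
\]
The $U_i(a')$ are independent $N(0,\|v\|_*^2)$, and $\|v\|_*$ is nonrandom.

Level $k$ depends on $(a,t)$ only through its cell of level $\min(k,K+1)$. There are at most $n^C$ cells in all. With probability tending to one, the following two bounds hold for all cells and all $k$ with $J_k\neq\emptyset$.
\begin{itemize}
\item $\|y_k\|-y_{k,1}\ge2^{k/2}/2$. The failure probability is at most $C\sum_{k\ge k_1}8^{mk}e^{-c2^k}$.
\item $|J_k|\le2Bnw_k$. This follows from Bernstein's inequality, since $\Pb(i\in J_k)\le Bw_k$ and $nw_k\ge n^{1/3}$.
\end{itemize}
On this event,
\begin{equation}\label{drift}
\Delta_i\ge\theta(8B)^{-1/2}\sum_kd_k\ind\{i\in J_k\}.
\end{equation}

\emph{Step 3: the noise is negligible.} We show that, for $t_0=\pm1$, uniformly in $(a,t)$, in $|a'-a|_\infty\le MR$ and in $|s-t_0|\le2\sqrt R$,
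\begin{equation}\label{noise}
\frac1n\sum_i\ind\{Z_iU_i(a')\le s\}-F(s/\|v\|_*)=G_n(0,t_0)+o_P(R).
\end{equation}
Round $s$ to nested grids of $8^k$ cells, and pass through the events
\[
\{Zg_0\le t_0\},\qquad\{ZU^k\le s^{(k)}\}\quad(k_1\le k\le K+1),\qquad\{ZU(a')\le s\}.
\]
For fixed parameters, each link is an average of independent, identically distributed terms. The density of $g_0$ is bounded, and the densities of the variables $ZU^k$ are bounded near $\pm1$. So the symmetric differences have probability at most $C\sqrt R$ for the first link, $Cw_k$ for the link from $k$ to $k+1$, and $CMR$ for the last.

There are at most $e^{Ck}$ links at level $k$. By Bernstein's inequality, with probability tending to one, all links but the last contribute at most
\[
C(k_1\sqrt R/n)^{1/2}+C\sum_{k_1\le k\le K}(kw_k/n)^{1/2}+CK^2/n .
\]
This is $o(R)$, because $R^{1/4}n^{-1/2}\le2^{-3k_1/4}R$, because of (\ref{wk}), and because $k_1\to\infty$.

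For the last link, fix the finest cells. As $(a',s)$ varies, the final events are half-spaces in the vector $(U(0),g_1,\dots,g_{m-1},1/Z)$. By (\ref{VC}) and a union bound over cells, this link is $O((R\log n/n)^{1/2})=o(R)$. This proves (\ref{noise}).

\emph{Step 4: the push moves enough points.} Let $\epsilon=c_1\theta B^{-1/2}R$. By (\ref{wk}), we can choose $c_1\in(0,1/2]$ such that $\theta(8B)^{-1/2}\sum_kd_k/2\ge\epsilon$. Let $H(a',t')$ be the set of indices $i$ with
\[
z_0\le Z_i\le z_1,\qquad-\epsilon<U_i(a')-t'/Z_i\le0,\qquad\sum_kd_k\ind\{i\in J_k\}\ge\tfrac12\sum_kd_k .
\]
By (\ref{drift}), each such $i$ satisfies $Z_iU_i(a')\le t'<Z_i(U_i(a')+\Delta_i)$.

To bound $\Pb\{i\in H(a',t')\}$ from below, drop the index $i$ and put
\[
D_k=(U(a')-t'/Z)-(U^k-t^{(k)}/Z),
\]
with $D_k=D_{K+1}$ for $k>K+1$. This variable does not involve $g_0$. For $Z\in[z_0,z_1]$ we have $\E(|D_k|\mid Z)\le CMw_k$. Choose $B$ as a large multiple of $M$, so that $\Pb(|D_k|>Bw_k/2\mid Z)\le1/8$. By Markov's inequality, for large $n$ the event
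\[
z_0\le Z\le z_1,\qquad|U(a')-g_0|\le1,\qquad\sum_kd_k\ind\{|D_k|>Bw_k/2\}\le\tfrac12\sum_kd_k
\]
has probability at least $1/4$. It is independent of $g_0$. Given all the other variables, on this event the condition $-\epsilon<U(a')-t'/Z\le0$ has probability at least $c\epsilon$. Since $\epsilon\le Bw_k/2$, that condition implies membership in every $J_k$ with $|D_k|\le Bw_k/2$. Hence $\Pb\{i\in H(a',t')\}\ge c\epsilon$.

Within a finest cell, the events $\{i\in H(a',t')\}$ are slabs intersected with one fixed event, so they have bounded VC dimension. By (\ref{VC}), with probability tending to one, $|H(a',t')|\ge cn\epsilon$ for all parameter values. Together with (\ref{decomp}) and (\ref{noise}), this gives
\[
G_n(v,t'/\|v\|_*)\le G_n(0,1)-c\epsilon+o_P(R).
\]

Finally, Gaussian tail bounds show that $U_i(a')-U_i^k=o_P(1)$, uniformly in $i$, in $k\le K+1$ and in the parameters. Therefore $\Delta_i>0$ implies $U_i(a')>0$, and the push does not change the count below $t''<0$. By (\ref{noise}), $G_n(v,t''/\|v\|_*)=G_n(0,-1)+o_P(R)$. Subtracting the two estimates completes the proof.
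\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The upper bound is Theorem \ref{upper}. If $S_\infty<\infty$, the lower bound follows from Theorem \ref{law}, since $V_m\ne0$. Assume then that $S_\infty=\infty$. Fix $\pi_0>0$, and for small $\varepsilon>0$ let $E_n=\{\|\wphi_m-\phi_m\|^2\le\varepsilon R\}$. Corollary \ref{bahadur} with $\delta=n^{-1/3}$ gives
\begin{equation}\label{base}
\ws(0)=1+L_n(0)/\gamma+o_P(R).
\end{equation}

Put $h^0=-\sum_{j<m}\ip{\phi_m}{\wphi_j}\phi_j$. Since $\ip{\phi_m}{\wphi_j}=\ip{\phi_m-\wphi_m}{\wphi_j}$, we have $\|h^0\|^2\le\varepsilon R$ on $E_n$. So on $E_n$, with probability tending to one, $a=v(h^0)$ and $t=\wmu(0)+\ws(0)$ lie in the cube of Proposition \ref{push}.

Consider any $h_+\in\cN_m$ with $\|h_+\|^2\le C_0R$. By Theorem \ref{upper}, the matrix $(\ip{\phi_i}{\wphi_j})_{i,j<m}$ is $I+O_P(\sqrt R)$, and $\ip{h_+}{\wphi_j}=\ip{h_+}{\wphi_j-\phi_j}=O_P(R)$. Hence there is $h_-\in\operatorname{span}(\phi_1,\dots,\phi_{m-1})$ with $\|h_--h^0\|=O_P(R)$ such that $\phi_m+h_-+h_+$ is orthogonal to $\wphi_1,\dots,\wphi_{m-1}$. Put
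\[
a'=v(h_-),\qquad v=v(h_-+h_+),\qquad t'=\|v\|_*\{\wmu(v)+\ws(v)\}.
\]
Corollary \ref{bahadur} gives $t'-t=O_P(R)$. All these bounds are uniform in $h_+$ and do not involve $\varepsilon$. So there is $M$, independent of $\varepsilon$ and $\theta$, such that for large $n$ we have $|(a',t')-(a,t)|_\infty\le MR$ for all such $h_+$, outside an event of probability $\pi_0$.

Now take $h_+$ from Proposition \ref{push}, and let $t''$ increase to $\|v\|_*\{\wmu(v)-\ws(v)\}$. At least half of the $Y_i(v)$ lie within $\ws(v)$ of $\wmu(v)$. Therefore
\begin{align*}
\tfrac12&\le F(\wmu(v)+\ws(v))-F(\wmu(v)-\ws(v))-L_n(0)-c_M\theta R\\
&=\tfrac12+\gamma(\ws(v)-1)-L_n(0)-c_M\theta R+O(\eta^2).
\end{align*}
By (\ref{base}), $\ws(v)\ge\ws(0)+c_M\theta R/\gamma-o_P(R)$. The unit vector $\alpha$ proportional to $\phi_m+h_-+h_+$ is feasible, and
\[
\sigma^2(\alpha)\ge\frac{\lambda_m}{1+\|h_-+h_+\|^2}\ge\lambda_m-C(\theta^2+\varepsilon)R-o(R).
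\]
Fix $\theta$ so small that the gain, of order $\theta R$, exceeds the loss $C\theta^2R$. Then there is $c_*>0$, independent of $\varepsilon$, such that
\[
\wlam_m\ge s_n^2(\alpha)\ge s_n^2(\phi_m)+(c_*-C\varepsilon)R
\]
on $E_n$, outside an event of probability $\pi_0+o(1)$.

On the other hand, on $E_n$ the vector $\wphi_m$ is proportional to $\phi_m+h$ with $h\perp\phi_m$ and $\|h\|^2\le2\varepsilon R$. Hence $\sigma^2(\wphi_m)\le\lambda_m+C\varepsilon R$, and Corollary \ref{bahadur}(b) gives
\[
\wlam_m\le s_n^2(\phi_m)+C\varepsilon R+C\Omega(\sqrt{2\varepsilon R})+o_P(R).
\]
By Corollary \ref{bahadur}(a), $\E\Omega(\sqrt{2\varepsilon R})\le C\varepsilon^{1/4}R+o(R)$. Comparing the two bounds on $\wlam_m$ and using Markov's inequality, we obtain, for small $\varepsilon$,
\[
\limsup_n\Pb(E_n)\le\pi_0+C\varepsilon^{1/4}/c_* .
\]
Letting $\varepsilon\to0$ and then $\pi_0\to0$ proves the lower bound. The last assertion of the theorem follows from Lemma \ref{lemR}(a).
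\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Bali, J. L. and Boente, G. (2015). Influence function of projection-pursuit principal components for functional data. \emph{J. Multivariate Anal.} \textbf{133} 173--199.
\item Bali, J. L., Boente, G., Tyler, D. E. and Wang, J.-L. (2011). Robust functional principal components: A projection-pursuit approach. \emph{Ann. Statist.} \textbf{39} 2852--2882.
\item Boente, G., Rodriguez, D. and Sued, M. (2019). The spatial sign covariance operator: Asymptotic results and applications. \emph{J. Multivariate Anal.} \textbf{170} 115--128.
\item Boente, G., Salibi\'an Barrera, M. and Tyler, D. E. (2014). A characterization of elliptical distributions and some optimality properties of principal components for functional data. \emph{J. Multivariate Anal.} \textbf{131} 254--264.
\item Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: A survey of some recent advances. \emph{ESAIM Probab. Stat.} \textbf{9} 323--375.
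\item Croux, C. and Ruiz-Gazen, A. (2005). High breakdown estimators for principal components: The projection-pursuit approach revisited. \emph{J. Multivariate Anal.} \textbf{95} 206--226.
\item Cui, H., He, X. and Ng, K. W. (2003). Asymptotic distributions of principal components based on robust dispersions. \emph{Biometrika} \textbf{90} 953--966.
\item Huang, B., Sellke, M. and Sun, N. (2026). Algorithmic threshold for high-dimensional projection pursuit I: General theory. arXiv:2608.29416.
\item Kalogridis, I. and Van Aelst, S. (2019). Robust functional regression based on principal components. \emph{J. Multivariate Anal.} \textbf{173} 393--415.
\item Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} \textbf{18} 191--219.
\item Li, G. and Chen, Z. (1985). Projection-pursuit approach to robust dispersion matrices and principal components: Primary theory and Monte Carlo. \emph{J. Amer. Statist. Assoc.} \textbf{80} 759--766.
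\item Montanari, A. and Zhou, K. (2024). Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time? Preprint.
\item Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} \textbf{41} 351--360.
\item Subag, E. (2021). Following the ground states of full-RSB spherical spin glasses. \emph{Comm. Pure Appl. Math.} \textbf{74} 1021--1044.
\item Talagrand, M. (2014). \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, Heidelberg.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge Univ. Press, Cambridge.
\end{list}

\end{document}
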